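# A short proof of the indiscrete Bieberbach theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Monod proved that a proper CAT(0) space with a cocompact amenable group of isometries, and with no global fixed point at infinity, has a spherical building as its boundary, whose irreducible factors of positive dimension are Moufang. We give a short proof that treats Lie groups and totally disconnected groups at once. It rests on a trapping argument for geodesic rays and a convexity argument for a Dirichlet domain. We also show that the cocompactness clause of the original statement needs a proviso for non-minimal spaces, and we determine the exact proviso.

## 1. Introduction

Adams and Ballmann [AB] showed that Euclidean spaces are the only geodesically complete proper CAT(0) spaces on which a discrete amenable group acts properly and cocompactly. Caprace and Monod [CM15, Theorems A and B] classified the spaces that arise when the group is only locally compact. I know of no other proof of their classification. We prove it in the following form.

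**Theorem A.** *Let $X$ be a proper CAT(0) space. Let $G\le \mathrm{Is}(X)$ be a closed subgroup that fixes no point of $\partial X$ and contains a closed amenable subgroup acting cocompactly on $X$. Call $\xi\in\partial X$ cocompact if its stabiliser $G_\xi$ acts cocompactly on $X$.*

1. *$\partial X$ is a metric spherical building. Write $\partial X=S_0*\Delta$, where $S_0$ is a round sphere and $\Delta=\Delta_1*\dots*\Delta_m$ is a join of thick irreducible buildings. Either of $S_0,\Delta$ may be empty.*
2. *Every $\Delta_i$ of dimension at least $1$ is Moufang.*
3. *Every point of $\Delta$ is cocompact. All points of $\partial X$ are cocompact if and only if all points of $S_0$ are. This holds whenever $G=\mathrm{Is}(X)$ acts minimally, that is, with no non-empty proper closed convex invariant subset.*

**Theorem B.** *If moreover $X$ is geodesically complete, then $X$ is a product of flats, symmetric spaces of non-compact type, Bruhat–Tits buildings and biregular trees.*

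The hypotheses of [CM15] are the case $G=\mathrm{Is}(X)$. Indeed, the closure of a continuous image of an amenable group is amenable, and a geodesically complete locally compact CAT(0) space is proper.

Theorem A of [CM15] states, with no proviso, that all points of $\partial X$ are cocompact. Its proof first replaces $X$ by a minimal invariant subspace, which can enlarge the isometry group. What is proved there is therefore the last sentence of (3). Section 8 gives a counterexample to the unrestricted assertion, and (3) proves that assertion in every case where it is true.

### What is new

The proof in [CM15] reduces to totally disconnected groups through the structure theory of [CM09], which uses the solution of Hilbert's fifth problem. It then develops projections at infinity, spherical supports, tricycles, reflections and a parachute lemma. Along the way it invokes the Levi decomposition and local ellipticity results of [CM13], Bieberbach's theorem, the Lytchak–Schroeder theorem on inner points, and Tits' theorem that thick irreducible spherical buildings of dimension at least $2$ are Moufang.

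We reprove the part of the Levi decomposition that we need, in two paragraphs. Everything else on this list is made unnecessary by two elementary arguments.

* **Trapping (Proposition 1, Step 3).** Every antipode $\xi'$ of a cocompact point $\xi$ is joined to $\xi$ by a line, and the boundary of the parallel set of this line contains a whole Tits ball about $\xi$.
* **Convexity (Lemma 4).** A Dirichlet domain for the orbit of a regular cocompact point $\xi$ lies in every apartment through $\xi$.

Apart from textbook facts, we quote only the results listed in Section 2. Each is used for the same purpose in [CM15].

Several ideas are borrowed. The plan of finding a regular point and applying the Balser–Lytchak criterion is from [CM15], as is the deduction of Theorem B. In Proposition 1, Step 1 follows [CM09, Proposition 7.1], and Steps 2 and 4 are a form of the Levi decomposition of [CM13]. The successive corrections in Section 7 are those of [CM15] in dimension one; Ciobotaru [C] carried them out for Euclidean buildings of all dimensions at least $2$. Regular points in our sense also appear in Stadler's work on rank rigidity [S].

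## 2. Conventions and quoted results

We use [BH] for basic facts. The boundary $\partial X$ carries the angular metric $\angle$, which makes it a complete CAT(1) space. Topological terms refer to this metric unless the coarser cone topology is named. Points at distance $\pi$ are *antipodes*. Once any two points are known to lie in a round sphere, $\angle$ is also the Tits metric.

Closed subgroups of $\mathrm{Is}(X)$ act properly: if $(g_jx)$ is bounded, then $(g_j)$ has a convergent subsequence.

If a line joins $\xi'$ to $\xi$, the union $P(\xi,\xi')$ of all such lines is closed and convex, and splits as $\mathbb R\times Y$ [BH, II.2.14]. Its boundary is the join $\{\xi,\xi'\}*\partial Y$, in which $\xi'$ is the only antipode of $\xi$. Likewise, the union of all flats with the same boundary as a given flat $E$ is closed and convex, and splits as $E\times Y$.

If $p$ lies in a round sphere $S$, we write $-p$ for its antipode in $S$. We often use that **$S$ is the convex hull of $-p$ and any neighbourhood of $p$ in $S$.**

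**(F1)** [AB] A closed amenable subgroup of $\mathrm{Is}(X)$ fixes a point of $\partial X$ or preserves a flat, possibly a point.

**(F2)** [K, Theorem C] If $\mathrm{Is}(X)$ acts cocompactly, the maximal dimension $n$ of a flat in $X$ is finite, and $\partial X$ has geometric dimension $n-1$. We call $n$ the *rank* of $X$. The boundary of an $n$-flat is an *apartment*.

**(F3)** [BL05, Lemma 3.1] Let $S$ be a round $d$-sphere in a $d$-dimensional CAT(1) space. Every point of the space has an antipode in $S$. Applied in the space of directions at $y\in S$, this shows that every geodesic $[x,y]$ of length less than $\pi$ can be prolonged inside $S$ to a geodesic of length $\pi$.

**(F4)** [BL06, Theorem 1.6] A complete $d$-dimensional CAT(1) space is a spherical building if any two of its points lie in a round $d$-sphere and it has a non-empty relatively compact open subset.

**(F5)** [KL, §§3.3–3.7] A spherical building has a canonical decomposition $S_0*\Delta_1*\dots*\Delta_m$ as in Theorem A. Its isometries preserve $S_0$, permute the $\Delta_i$, and act simplicially on their join $\Delta$. Every top-dimensional round sphere is the join of $S_0$ with a finite subcomplex of $\Delta$.

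**(F6)** [CM09, Theorem 1.3] If $X$ is proper and geodesically complete, and the stabiliser of every point at infinity acts cocompactly, then $X$ is a product of symmetric spaces (flats included), Euclidean buildings and biregular trees. This result, based on work of Leeb and Lytchak, is used only to pass from Theorem A to Theorem B.

## 3. The boundary near a cocompact point

**Proposition 1.** *Let $H\le\mathrm{Is}(X)$ be closed, act cocompactly, and fix $\xi\in\partial X$. Then $\xi$ has an antipode. The following hold for every sufficiently small open ball $B\subset\partial X$ about $\xi$ and every antipode $\xi'$ of $\xi$.*

**(a)** *A line joins $\xi'$ to $\xi$. The group $H$ is transitive on the antipodes of $\xi$, and $H_{\xi'}$ acts cocompactly on $P=P(\xi,\xi')$.*

**(b)** *$B\subset\partial P$.*

**(c)** *Let $T\le H_{\xi'}$ be a subgroup such that a line from $\xi'$ to $\xi$ stays within bounded distance of a $T$-orbit. For every $h\in H$, the closure of $\{ghg^{-1}:g\in T\}$ contains an element $k$ with $k\xi'=\xi'$ and $k|_B=h|_B$.*

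**(d)** *Let $U\trianglelefteq H$ be the pointwise stabiliser of $B$. Then $H=UH_{\xi'}$. In particular, $U$ is transitive on the antipodes of $\xi$.*

*Proof.* For $x\in X$ and $t\ge0$, let $\phi_tx$ be the point at distance $t$ from $x$ on the ray $[x,\xi)$. The maps $\phi_t$ are $1$-Lipschitz, form a semigroup, and commute with $H$. Fix $R>0$ such that every $H$-orbit meets every closed $R$-ball.

A *$\xi$-line* is a unit-speed line $\ell$ with $\ell(+\infty)=\xi$. One exists: choose $h_j\in H$ with $h_j\phi_jx$ bounded, and take a limit of the geodesics $t\mapsto h_j\phi_{j+t}x$. Fix a $\xi$-line $\ell$, and put $\xi'=\ell(-\infty)$ and $P=P(\xi,\xi')$. Step 3 will show that every antipode arises in this way.

**Step 1: moving lines.** Given a $\xi$-line $\ell'$, choose $h_j\in H$ with $d(h_j\ell(-j),\ell'(-j))\le R$. Then $d(h_j\ell(t),\ell'(t))\le R$ for all $t\ge-j$. A subsequence therefore converges to some $h\in H$ with
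$$d(h\ell(t),\ell'(t))\le R\qquad(t\in\mathbb R).$$
So $H$ is transitive on the backward endpoints of $\xi$-lines. Letting $\ell'$ range over the $\xi$-lines in $P$ shows that $H_{\xi'}$ acts cocompactly on $P$.

**Step 2: a retraction onto $P$.** Let $T$ be as in (c), for instance $T=H_{\xi'}$. Choose $a_j\in T$ with $a_j\ell(j)$ bounded. On $P=\mathbb R\times Y$ the map $\phi_j$ is a translation, so the maps $a_j\phi_j|_P$ subconverge in $\mathrm{Is}(P)$. Taking quotients of far-apart terms of a convergent subsequence gives $g_j\in T$ and $s_j\to\infty$ with $g_j\phi_{s_j}|_P\to\mathrm{id}_P$. By Arzelà–Ascoli we may assume that $g_j\phi_{s_j}$ converges on $X$ to a $1$-Lipschitz map $\psi$, which fixes $P$ pointwise.

For $x\in X$, the geodesics $t\mapsto g_j\phi_{s_j+t}x$, defined for $t\ge -s_j$, stay within $d(x,\ell(0))$ of $g_j\phi_{s_j}\ell(t)$, which tends to $\ell(t)$. Hence they subconverge to a line through $\psi x$ parallel to $\ell$. Thus $\psi(X)=P$.

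The function $t\mapsto d(\phi_tx,P)$ is non-increasing, and $d(\phi_{s_j}x,P)=d(g_j\phi_{s_j}x,P)\to0$. So the $H_{\xi'}$-invariant continuous functions $d(\phi_t\,\cdot\,,P)$ decrease to $0$. The group $H_{\xi'}$ acts cocompactly on the closed $(R+1)$-neighbourhood of $P$. By Dini's theorem there is $L>0$ such that
$$d(x,P)\le R+1\ \Longrightarrow\ d(\phi_Lx,P)\le R. \tag{1}$$

**Step 3: trapping rays.** Let $b$ be a Busemann function at $\xi$, so that $b(\phi_tx)=b(x)-t$. For $x\neq y$, the comparison angle $\overline\angle_x(y,\phi_sx)$ is non-decreasing in $s$, and the law of cosines gives
$$\inf_{s>0}\ \cos\overline\angle_x(y,\phi_sx)=\frac{b(x)-b(y)}{d(x,y)}. \tag{2}$$

Fix $0<\varepsilon\le\min(1,1/L)$ and let $B=B(\xi,\varepsilon)$. Call $(x,y)$ a *good step* if $d(x,y)=L$ and $b(x)-b(y)\ge L\cos\varepsilon$. For a good step, (2) gives $\overline\angle_x(y,\phi_Lx)\le\varepsilon$, so $d(y,\phi_Lx)\le1$. By (1) and equivariance, for every $h\in H$ and every good step $(x,y)$,
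$$d(x,hP)\le R+1\ \Longrightarrow\ d(y,hP)\le R+1. \tag{3}$$

Let $r$ be a ray to $\eta\in\partial X$, and put $x_i=r(iL)$. The function $b\circ r$ is convex. By (2) and [BH, II.9.8(1)], its asymptotic slope is $-\cos\angle(\xi,\eta)$. Hence the increments $b(x_{i+1})-b(x_i)$ are non-decreasing and tend to $-L\cos\angle(\xi,\eta)$.

Suppose $\eta\in B$. Then every $(x_i,x_{i+1})$ is a good step. If we start $r$ in $P$, then (3) keeps all $x_i$ within $R+1$ of $P$. So $\eta\in\partial P$, which proves (b).

Suppose $\eta$ is an antipode of $\xi$. After discarding an initial segment of $r$, every $(x_{i+1},x_i)$ is a good step. For each $j$ choose $h_j\in H$ with $d(x_j,h_jP)\le R$. By (3),
$$d(x_i,h_jP)\le R+1\qquad(0\le i\le j).$$
Using the case $i=0$ and Step 1, multiply $h_j$ on the right by an element of $H_{\xi'}$ so that $(h_j^{-1}x_0)$ is bounded. A limit $h$ of $(h_j)$ then satisfies $d(x_i,hP)\le R+1$ for all $i$. So $\eta\in\partial(hP)$, which forces $\eta=h\xi'$. This completes (a). Since $H$ preserves $B$, the same $\varepsilon$ works for all antipodes.

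**Step 4: proof of (c) and (d).** For $h\in H$ we have
$$(g_jhg_j^{-1})(g_j\phi_{s_j})=(g_j\phi_{s_j})h.$$
Thus $g_jhg_j^{-1}$ subconverges to some $k\in H$ with $k\psi=\psi h$. Then $kP=P$, so $k\xi'=\xi'$.

Let $\eta\in B$. By (b) there are rays $r,r'$ in $P$ to $\eta$ and $h\eta$. Since $hr$ is asymptotic to $r'$, the ray $kr=\psi hr$ is asymptotic to $\psi r'=r'$. So $k\eta=h\eta$, which proves (c). Taking $T=H_{\xi'}$ gives (d). ∎

## 4. Amenability provides a regular point

Call a point of $\partial X$ *regular* if it has a neighbourhood in $\partial X$ that is contained in an apartment. The next proposition is our only use of amenability.

**Proposition 2.** *Let $A\le\mathrm{Is}(X)$ be closed, amenable and cocompact. Then $\partial X$ is an apartment or $A$ fixes a regular point.*

*Proof.* We use induction on the rank $n$. If $A$ preserves a flat, then by cocompactness that flat has boundary $\partial X$, so $\partial X$ is an apartment. Otherwise, by (F1), $A$ fixes some $\xi\in\partial X$, and $n\ge1$. Choose an $n$-flat $F$ and, by (F3), an antipode $\xi'\in\partial F$ of $\xi$. Proposition 1 provides $P=P(\xi,\xi')=\mathbb R\times Y$ and a ball $B\subset\partial P$ about $\xi$.

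We claim that $Y$ has rank $n-1$. Take lines $\ell\subset P$ and $\ell_1\subset F$ with backward endpoint $\xi'$, so that $d(\ell(t),\ell_1(t))$ is bounded for $t\le0$. Choose $a_j\in A_{\xi'}$ with $a_j\ell(-j)$ bounded. The lines $t\mapsto a_j\ell(t-j)$ are parallel to $\ell$, at uniformly bounded distance from it. Hence $d(a_j\ell_1(t-j),\ell(t))$ is uniformly bounded for $t\le j$. So the flats $a_jF$ subconverge to an $n$-flat containing a line parallel to $\ell$. This flat lies in $P$, which proves the claim. In particular, the join of $\{\xi,\xi'\}$ with an apartment of $\partial Y$ is an apartment of $\partial X$.

Apply the induction hypothesis to the closure of the image of $A_{\xi'}$ in $\mathrm{Is}(Y)$. If $\partial Y$ is an apartment (empty when $n=1$), then so is $\partial P\supset B$, and $\xi$ is regular.

Otherwise $A_{\xi'}$ fixes a regular point $\eta$ of $\partial Y$. Choose an interior point $\zeta$ of $[\xi,\eta]$ that lies in $B$. It has a neighbourhood in $\partial P=\{\xi,\xi'\}*\partial Y$ contained in an apartment. Since $B\subset\partial P$ is open in $\partial X$, the point $\zeta$ is regular in $\partial X$. It is fixed by $A_{\xi'}$, hence by $A$, by Proposition 1(d). ∎

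## 5. The union of the apartments is a building

Let $G$ be as in Theorem A, and assume that $\partial X$ is not an apartment. By Proposition 2 there is a regular cocompact point $\xi$. Fix an apartment $S\ni\xi$. Let $N$ be the stabiliser of $S$ in $G$, and let $Z$ be the union of all apartments.

Choose $\varepsilon$ so small that $B(\xi,\varepsilon)$ lies in an apartment and satisfies Proposition 1 for $H=G_\xi$. For $\eta\in G\xi$, put $B_\eta=B(\eta,\varepsilon)$, and let $U_\eta$ be its pointwise stabiliser in $G$. Write $U=U_\xi$.

**Lemma 3.** *Let $\eta\in G\xi\cap S$. Then $B_\eta\subset S$, and $U_\eta$ is transitive on the apartments through $\eta$. For $y\in Z$, the orbit $U_\eta y$ meets $S$ in exactly one point $\rho_\eta(y)$. The retraction $\rho_\eta:Z\to S$ is $1$-Lipschitz.*

*Proof.* The ball $B_\eta$ is a spherical cap. Any apartment through $\eta$ meets it in a cap of the same centre, radius and dimension, and therefore contains it. Such an apartment is thus the convex hull of $B_\eta$ and an antipode of $\eta$. By Proposition 1(d), $U_\eta$ is transitive on these apartments, and every antipode of $\eta$ lies in one of them.

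Let $y\in Z$ with $0<\angle(\eta,y)<\pi$. By (F3), $[\eta,y]$ extends to a geodesic ending at an antipode $\eta'$ of $\eta$. The apartment containing $B_\eta$ and $\eta'$ contains this geodesic, by convexity. Hence $Z=U_\eta S$.

The group $U_\eta$ preserves distances to $\eta$ and fixes the initial segments of geodesics from $\eta$. These data determine a point of $S$, which gives uniqueness.

Finally, let $y,y'\in Z$. If the triple $\eta,y,y'$ has perimeter less than $2\pi$, then $\angle(\rho_\eta y,\rho_\eta y')\le\angle(y,y')$ by the CAT(1) law of cosines. Otherwise, passing through $-\eta$ gives
$$\angle(\rho_\eta y,\rho_\eta y')\le2\pi-\angle(\eta,y)-\angle(\eta,y')\le\angle(y,y').\qquad∎$$

Given $g\in G$, choose $u\in U$ with $ug\xi\in S$, taking $u=1$ if $g\xi\in S$. The apartment $(ug)^{-1}S$ contains $\xi$, so it equals $u'S$ for some $u'\in U$. Then $ugu'\in N$. This shows
$$G=UNU,\qquad G\xi\cap S=N\xi. \tag{4}$$

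Consider the Dirichlet domain
$$D=\{x\in S:\ \angle(\xi,x)\le\angle(\xi,gx)\text{ for all }g\in G\}.$$
Since $G/G_\xi$ is compact, $G\xi$ is compact in the cone topology, so $N\xi=G\xi\cap S$ is closed in $S$. The $1$-Lipschitz retraction $\rho_\xi$ maps $G\xi$ into $N\xi$. Hence the distance from any $x\in S$ to $G\xi$ is attained at a point of $N\xi$. In other words,
$$S=ND. \tag{5}$$

**Lemma 4.** *The group $U$ fixes $D$ pointwise.*

*Proof.* The Euclidean cone over $\partial X$ is CAT(0) [BH, II.3.14]. Denote its metric by $\delta$. The cone over $S$ is a Euclidean space $V$ inside it, with unit sphere $S$. Let $Q\subset V$ be the closed convex hull of the rays from the origin through the balls $B_\eta$, $\eta\in N\xi$. It is an $N$-invariant convex cone with non-empty interior.

*First we show that $U$ fixes $D\cap Q$ pointwise.* Let $x\in D\cap Q$, $u\in U$ and $y=ux$. Let $\eta\in N\xi$. Since $\rho_\eta y\in Gx$ and $x\in D$,
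$$\angle(\xi,\rho_\eta y)\ge\angle(\xi,x)=\angle(\xi,y).$$
We deduce that $\rho_\eta y=x$. This is clear if $\angle(\xi,x)=\pi$. Otherwise the $1$-Lipschitz map $\rho_\eta$, which fixes $\xi$, must send $[\xi,y]=u[\xi,x]$ isometrically onto a geodesic in $S$. This geodesic starts like $[\xi,x]$, because both $u$ and $\rho_\eta$ fix $B_\xi$ pointwise. So it ends at $x$.

Thus $x\in U_\eta y$, and therefore
$$\angle(q,x)=\angle(q,y)\qquad\text{for all }\eta\in N\xi\text{ and }q\in B_\eta. \tag{6}$$
Define $f:V\to\mathbb R$ by
$$f(v)=\delta(v,y)^2-\delta(v,x)^2.$$
This function is convex: along each segment of $V$, the CAT(0) inequality for squared distances holds for $y$ and is an equality for $x\in V$. For $q\in S$ and $t\ge0$ we have
$$f(tq)=2t\bigl(\cos\angle(q,x)-\cos\angle(q,y)\bigr).$$
By (6), $f$ vanishes on the rays that span $Q$, so $f\le0$ on $Q$. In particular $\delta(x,y)^2=f(x)\le0$. Hence $ux=x$.

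*Next we show that $Q=V$.* If not, $Q$ lies in a half-space bounded by a hyperplane through the origin. The centre of mass of the intersection of $Q$ with the unit ball is then a non-zero $N$-fixed vector of $Q$. Normalise it to a point $z\in S\cap Q$. By (5), $z\in D$, so $U$ fixes $z$. By (4), $G$ fixes $z$, contrary to hypothesis. ∎

Let $\Sigma$ be the set of $U$-fixed points in $Z$. Since $Z=US$, it is a closed subset of $S$. It is $G_\xi$-invariant, because $U$ is normal in $G_\xi$. By (5) and Lemma 4,
$$Z=G\Sigma. \tag{7}$$

Any two points $x,y\in Z$ now lie in a common apartment. Indeed, by (7) we may assume $x\in\Sigma$. Then $y\in uS$ for some $u\in U$, and $x=ux\in uS$. In particular $Z$ is convex.

Write $G=KG_\xi$ with $K$ compact. Then $Z=K\Sigma$ is compact in the cone topology, hence closed in $\partial X$. So $Z$ is a complete CAT(1) space of the same dimension as $S$. It contains the relatively compact open set $B_\xi$. By (F4), **$Z$ is a spherical building.**

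## 6. Proof of Theorem A(1) and A(3)

If $\partial X$ is an apartment, then $\Delta$ is empty and only the last sentence of (3) needs proof; the last paragraph of this section covers it. Otherwise keep the notation of Section 5, and write $Z=S_0*\Delta$ as in (F5).

**Points of $\Delta$ are cocompact.** By (7) it suffices to consider $x\in\Sigma\cap\Delta$. The orbit $G_\xi x$ lies in the finite complex $S\cap\Delta$, and $G$ acts simplicially on $\Delta$. So this orbit is finite, and $G_x$ contains a finite-index subgroup of $G_\xi$.

**$Z=\partial X$.** The sphere $S_0\subset S$ bounds a flat $E$, which is a point if $S_0$ is empty. The union $E\times Y$ of all flats with boundary $S_0$ is $G$-invariant. By cocompactness, $\partial X=S_0*\partial Y$, and so $\Delta=Z\cap\partial Y$.

Let $y\in\partial Y$. By (F3) it has an antipode $p\in S$. In a join, the antipodes of a point of one factor lie in that factor. So $p\in\Delta$, and $p$ is cocompact. By Proposition 1(a), $y\in G_p\cdot(-p)\subset Z$. Thus $\partial Y=\Delta$ and $\partial X=Z$. This proves (1).

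**If all points of $S_0$ are cocompact, so are all points of $\partial X$.** Since $\partial X=GS$, it suffices to show that $G_x\cap G_y$ is cocompact for $x\in S_0$ and $y\in S\cap\Delta$.

Let $G^0\trianglelefteq G$ be the pointwise stabiliser of $S_0$. The group $U$ preserves $S_0\subset S$, so $U\le G^0$ by the uniqueness in Lemma 3. Hence $G=G^0N$ by (4). As $Ny$ is finite, the subgroup $G'=G^0G_y$ has finite index in $G$. It is $\sigma$-compact, hence open by Baire's theorem.

The group $G'_x$ is therefore closed and cocompact. It contains $G^0$, so it is transitive on the compact space $G'/G_y$. By the open mapping theorem for transitive actions, $G'_x/(G_x\cap G_y)$ is compact, as required.

**The minimal case.** Suppose $G=\mathrm{Is}(X)$ acts minimally. Then $X$ equals the union $E\times Y$ of the flats with boundary $S_0$, and $\mathrm{Is}(Y)$ acts cocompactly on $Y$. The product of the translation group of $E$ with $\mathrm{Is}(Y)$ is a cocompact subgroup of $G$ that fixes $S_0$ pointwise. This proves (3). ∎

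## 7. The Moufang property and Theorem B

Let $\alpha$ be a half-apartment of $\Delta_i$. Its *root group* consists of the isometries of $\Delta_i$ that fix pointwise every chamber having a panel in $\alpha$ but not in the boundary wall of $\alpha$. The building $\Delta_i$ is *Moufang* if, for every $\alpha$, this group is transitive on the apartments of $\Delta_i$ containing $\alpha$.

*Proof of Theorem A(2).* Assume $\dim\Delta_i\ge1$, and let $S_1,S_2$ be apartments of $\Delta_i$ containing $\alpha$. By (3), Proposition 1 applies to the stabiliser of every point of $\Delta_i$. Below, $-q$ denotes the antipode of $q$ in $S_1$.

Choose $p$ in the interior of a chamber $c\subset\alpha$. By Proposition 1(d), some $g_0\in G$ fixes a neighbourhood of $p$ pointwise and sends the antipode of $p$ in $S_2$ to $-p$. Taking convex hulls gives $g_0S_2=S_1$. Moreover $g_0$ fixes $\alpha$ pointwise, because the isometric embedding $g_0:\alpha\to S_1$ is the identity on an open subset.

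Let $T$ be the pointwise stabiliser of $S_1$ in $G$. The group $G_p\cap G_{-p}$ preserves $c$, hence the convex hull $S_1$ of $c$ and $-p$. Since $S_1$ is a finite complex, $T$ has finite index in this group. So $T$ acts cocompactly on $P(p,-p)$. By Proposition 1(b) and convexity, $S_1\subset\partial P(p,-p)$. Thus every line with both endpoints in $S_1$ stays within bounded distance of a $T$-orbit. Hence Proposition 1(c) applies to $T$ at every point of $S_1$.

Let $p_1,\dots,p_r$ be the barycentres of the panels of $\alpha$ that are not in its boundary wall. They are interior points of $\alpha$. For $0\le j\le r$, let $H_j\le G$ be the pointwise stabiliser of $\alpha$ and of all chambers of $\Delta_i$ containing one of $p_1,\dots,p_j$. Each $H_j$ is closed and normalised by $T$. We construct $g_j\in H_j$ with $g_jS_2=S_1$, starting from $g_0$.

Given $g_{j-1}$, apply Proposition 1(c) at $p_j$. It provides $k\in H_{j-1}$ that fixes $-p_j$ and agrees with $g_{j-1}$ near $p_j$. Since $k$ fixes $\alpha$ and $-p_j$, it preserves their convex hull $S_1$. So $g_j=k^{-1}g_{j-1}\in H_{j-1}$ maps $S_2$ to $S_1$. It fixes a neighbourhood of $p_j$ pointwise, hence a non-empty open subset of each chamber containing $p_j$, hence each such chamber pointwise. Thus $g_j\in H_j$.

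Finally, $g_r$ restricts to an element of the root group of $\alpha$ that maps $S_2$ to $S_1$. ∎

*Proof of Theorem B.* We may take $G=\mathrm{Is}(X)$. The distance to a non-empty closed convex invariant subset is a bounded convex function. It is therefore constant on lines, and vanishes by geodesic completeness. So $G$ acts minimally, and by Theorem A(3) every point of $\partial X$ is cocompact.

Now apply (F6) and split the factors into flats and irreducible ones. The boundary of an irreducible Euclidean building factor of dimension at least $2$ is one of the $\Delta_i$. It is Moufang by Theorem A(2), which is the condition defining a Bruhat–Tits building in [CM15]. ∎

## 8. The proviso in Theorem A(3) is necessary

Let $M=\mathbb R^2\times[0,1]$ carry the metric $dx^2+\cosh^2(s)\,dy^2+ds^2$. It is a convex subset of $\mathbb R\times\mathbb H^2$, and its face $s=0$ is a flat plane. Fix $\theta$ with $\theta/\pi$ irrational. For each $k\in\mathbb Z$, glue a copy $M_k$ of $M$ to $\mathbb R^3$ by identifying this face with the horizontal plane at height $k$, so that the $x$-direction of $M_k$ makes angle $k\theta$ with the first coordinate axis. The result $X$ is a proper CAT(0) space [BH, II.11].

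Every isometry of $X$ preserves $\mathbb R^3$, which is the closure of the set of points with a Euclidean neighbourhood. It permutes the $M_k$ and respects their $x$-directions, which are the kernels of their Ricci tensors. Conversely, every isometry of $\mathbb R^3$ that preserves this family of planes with line fields extends to $X$.

The horizontal translations and the vertical screw motion with step $1$ and angle $\theta$ generate a closed, soluble, cocompact group. Its only fixed points in $\partial X=\partial\mathbb R^3$ are the two poles. The half-turn about the first axis extends to $X$ and exchanges them. So $G=\mathrm{Is}(X)$ satisfies the hypotheses of Theorem A.

Suppose an isometry fixes an endpoint of the first axis and maps $M_0$ to $M_k$. Then $k\theta\in\pi\mathbb Z$, so $k=0$. The stabiliser of that endpoint therefore preserves the plane at height $0$, and does not act cocompactly on $X$.
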